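\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\case}[1]{\smallskip\noindent{\bf #1.}~}

\begin{document}

\title{Superconcentrators Have Density Greater Than Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for all sufficiently large $N$, every $N$-superconcentrator has more than $8N$ edges. This improves the lower bound of $5N-o(N)$ that Lev and Valiant proved in 1983. The new bound also holds for networks with directed cycles.
\end{abstract}

\section{Introduction}

An \emph{$N$-superconcentrator} is a directed acyclic graph with $N$ sources, called \emph{inputs}, and $N$ sinks, called \emph{outputs}, in which any $k$ inputs can be joined to any $k$ outputs by $k$ vertex-disjoint paths. Such graphs underlie the circuits for several algebraic problems, and it was once hoped that they need a superlinear number of edges. Valiant~\cite{Val76} showed that $O(N)$ edges are enough. What remains open is the least possible \emph{density}, the number of edges divided by~$N$.

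The upper bound on the density has fallen from $238$ to $25.3$ over a sequence of papers. The best published lower bound that we know is still the bound of $5$ due to Lev and Valiant~\cite{LV83}. Here we raise it by showing that every sparse network has a large bottleneck that is too narrow. We find a set of inputs and a set of outputs, of about the same size, that can be separated by deleting fewer vertices than either set contains.

\subsection{New results}

\begin{theorem}\label{thm:main}
For all sufficiently large $N$, every $N$-superconcentrator has more than $8N$ edges. The same holds if directed cycles are allowed.
\end{theorem}

The theorem narrows the range for the optimal density from $[5,25.3]$ to $[8,25.3]$. It does not determine the optimum, and we do not expect the constant $8$ to be tight.

The proof gives the edges correlated Gaussian labels and cuts the network where the labels cross a threshold. We treat the incoming and the outgoing edges of a vertex separately, so that we pay only for paths that cross the threshold in one direction. We then choose the threshold to balance the inputs against the outputs. After this balancing, giving up an input or an output costs half as much as deleting an internal vertex, and we trade one for the other wherever we can. An amortized analysis charges the size of the cut to the edges.

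\subsection{Related work}

\autoref{tbl:known} lists the main bounds on the density. For bounded depth the number of edges is superlinear, and its order of growth has been studied extensively; see \cite{DDPW83,RT00}. Those results do not bound the density when the depth is unrestricted.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
Asymptotic density & Kind of bound & Reference\\\hline\hline
$238$ & upper & \cite{Val76}\\\hline
$39$ & upper & \cite{Pip77}\\\hline
$36$ & upper & \cite{Bas81}\\\hline
$28$ & upper & \cite{Sch06}\\\hline
$25.3$ & upper & \cite{KR18}\\\hline
$44$ & upper, explicit & \cite{AC04}\\\hline
$5$ & lower & \cite{LV83}\\\hline
$8$ & lower & \autoref{thm:main}\\\hline
\end{tabular}
\caption{Bounds on the density of superconcentrators}
\label{tbl:known}
\end{table}

Gaussian labels are an established tool for cutting sparse graphs. In regular graphs of large girth, Cs\'oka, Gerencs\'er, Harangi and Vir\'ag~\cite{CGHV15} used them to find independent sets, and Lyons~\cite{Lyo17} used them to find bisections. Recently Gaspers~\cite{Gas26} obtained path decompositions of sparse graphs from Gaussian sweeps. McGuire, Schlesinger and Williams~\cite{MSW26} derived a $4.5624n$ circuit lower bound from a cutwidth bound for cubic graphs, whose constant corresponds to the correlation $\rho_3$ defined below. The idea of using such labels without a girth assumption belongs to this recent work. \autoref{lem:labels} is a version for arbitrary degrees, which we prove in full.

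In our accounting every edge has a fixed budget, and vertices of high degree are discarded because their edges can pay for it. Borradaile, Eppstein and Zhu~\cite{BEZ15} use the same technique to find planar induced subgraphs.

\section{Preliminaries}

From now on a superconcentrator may have directed cycles. Inputs still have no incoming edges, and outputs have no outgoing edges. Inputs and outputs are \emph{terminals}, and the other vertices are \emph{internal}. A terminal of degree one is \emph{pendant}.

Suppose that $N\ge5$ and that some $N$-superconcentrator has at most $8N$ edges. We fix one, $G$, with the fewest edges, and subject to that the fewest vertices. Let $m\le 8N$ be its number of edges and $n$ its number of internal vertices. By minimality $G$ has no loops or parallel edges, and every internal vertex has an incoming and an outgoing edge. In particular $n\le m$.

\begin{observation}\label{obs:pendant}
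If $x$ is a pendant input with edge $xv$, then $v$ is internal, no other pendant input is adjacent to $v$, and $v$ has another incoming edge. The symmetric statement holds for pendant outputs.
\end{observation}

\begin{proof}
If $v$ were an output, $x$ could reach no other output. Two pendant inputs adjacent to $v$ could not start disjoint paths. If $xv$ were the only edge entering $v$, we could delete $x$ and make $v$ an input, saving an edge.
\end{proof}

Let $A$ be a set of inputs, $B$ a set of outputs, and $X$ and $Y$ disjoint sets of internal vertices. We call $(A,X,Y,B)$ a \emph{separation} if no edge goes from $A\cup X$ to $B\cup Y$.

\begin{observation}\label{obs:sep}
Every separation satisfies $|X|+|Y|+\min(|A|,|B|)\le n$.
\end{observation}

\begin{proof}
On a path from $A$ to $B$, the first vertex outside $A\cup X$ is also outside $B\cup Y$. It is therefore one of the $n-|X|-|Y|$ remaining internal vertices. There are $\min(|A|,|B|)$ disjoint such paths.
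\end{proof}

We look for separations in a bipartite graph $H$, whose vertices we call \emph{nodes}.
\begin{itemize}
\item Each internal vertex $v$ gives a left node $v^+$ and a right node $v^-$. These are its two \emph{copies}, and they are joined by an edge called the \emph{link}.
\item Each non-pendant input is a left node, and each non-pendant output is a right node.
\item Each edge $uv$ of $G$ that does not meet a pendant terminal gives an edge from the left node of $u$ to the right node of $v$.
\end{itemize}
By \autoref{obs:pendant}, $H$ has minimum degree at least two. It has at most $2N+2n\le18N$ nodes.

If a pendant input is adjacent to $v$, we call $v^-$ its \emph{anchor}. For a pendant output the anchor is $v^+$. Distinct pendant terminals have distinct anchors. A copy that is not an anchor is \emph{ordinary}. A node is \emph{light} if its degree in $H$ is at most $30$, and \emph{heavy} otherwise. Every heavy node has at least $30$ edges that are not links, so there are at most $2m/30<N$ heavy nodes.

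We will also need a standard extension of Slepian's inequality (see \cite{MS00}). A function on $\{0,1\}^d$ is \emph{supermodular} if its mixed second difference in any two distinct coordinates is non-negative.

\begin{lemma}\label{lem:compare}
Let $U$ and $V$ be centered Gaussian vectors in $\mathbb{R}^d$ with unit variances, such that $\E U_iU_j\ge\E V_iV_j$ for all $i,j$. Let $F$ be supermodular, let $t\in\mathbb{R}$, and put $f(z)=F(\mathbf 1[z_1>t],\dots,\mathbf 1[z_d>t])$. Then $\E f(U)\ge\E f(V)$.
\end{lemma}

\begin{proof}
Extend $F$ multilinearly, and replace each indicator by a smooth nondecreasing approximation with values in $[0,1]$. The resulting function $\tilde f$ has $\partial_i\partial_j\tilde f\ge0$ for $i\ne j$. Take $U$ and $V$ independent, and put $W_\lambda=\sqrt\lambda\,U+\sqrt{1-\lambda}\,V$. Gaussian integration by parts gives
\[
\frac{d}{d\lambda}\E\tilde f(W_\lambda)=\sum_{i<j}(\E U_iU_j-\E V_iV_j)\,\E\,\partial_i\partial_j\tilde f(W_\lambda)\ge0 .
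\]
The lemma follows by integrating over $\lambda$ and letting the approximations converge.
\end{proof}

\section{Correlated edge labels}

In this section we label the edges of $H$ so that edges at the same light node have strongly correlated labels. For $d\ge2$ define
\[
\rho_d=\frac1{\sqrt{d-1}}+\frac{d-2}{2(d-1)} .
\]

\begin{lemma}\label{lem:labels}
For every integer $R\ge2$ there are jointly Gaussian labels $Z_e$ on the edges of $H$, with mean zero and variance one, such that:
\begin{enumerate}
\item if $e$ and $f$ meet at a light node of degree $d$, then $\E Z_eZ_f\ge(1-1/R)\rho_d$;
\item each label is uncorrelated with all but at most $K$ others, where $K$ depends only on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{dart} is an edge of $H$ together with a direction. Consider the following random walk on darts. On arriving at a light node, the walk leaves along a uniformly random edge other than the one it came by. On arriving at a heavy node, it turns back along the same edge. Let $P_a^j$ be the distribution of the walk after $j$ steps from the dart $a$. For an edge $e$ with darts $a$ and $\bar a$, define
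\[
\pi_e=\frac1{2R}\sum_{j=0}^{R-1}\bigl(P_a^j+P_{\bar a}^j\bigr),
\qquad
Z_e=\sum_b\sqrt{\pi_e(b)}\;\xi_b ,
\]
where the $\xi_b$ are independent standard normal variables, one for each dart. Since $\pi_e$ is a probability distribution, $Z_e$ has variance one.

If $Z_e$ and $Z_f$ are correlated, then $e$ and $f$ are joined by a sequence of at most $2R$ edges in which consecutive edges share a light node. This proves the second claim.

For the first, let $e_1,\dots,e_d$ be the edges at a light node, and let $a_i$ be the dart leaving that node along $e_i$. The measure $\nu_i=\frac1R\sum_{j=0}^{R-2}P_{a_i}^j$ has total mass $1-1/R$. For $j\ge1$ we have $P^j_{\bar a_i}=\frac1{d-1}\sum_{k\ne i}P^{j-1}_{a_k}$. Hence, pointwise,
\[
\pi_{e_i}\ge\sum_{k=1}^d c_{ik}\nu_k,
\qquad\text{where } c_{ii}=\frac12\text{ and }c_{ik}=\frac1{2(d-1)}\text{ for }k\ne i .
\]
For $i\ne j$, the Cauchy--Schwarz inequality at each dart now gives
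\[
\E Z_{e_i}Z_{e_j}=\sum_b\sqrt{\pi_{e_i}(b)\,\pi_{e_j}(b)}
\ge\sum_b\sum_k\sqrt{c_{ik}c_{jk}}\;\nu_k(b)=\Bigl(1-\frac1R\Bigr)\rho_d .\qedhere
\]
\end{proof}

\section{Large separations}

In this section we turn the labels into a random separation and estimate its size. Fix $R$ and a threshold $t$. An edge $e$ of $H$ is \emph{bad} for its right end if $Z_e>t$, and bad for its left end otherwise. Thus every edge is bad for exactly one of its ends. We apply three steps:
\begin{enumerate}
\item Select every light node that has no bad edge.
\item For each light ordinary node with exactly one bad edge, if that edge leads to a terminal, select the node and unselect the terminal.
\item Select every pendant terminal whose anchor is not selected.
\end{enumerate}
Let $A$ be the set of selected inputs and $B$ the set of selected outputs. Let $X$ and $Y$ be the sets of internal vertices $v$ for which $v^+$ and $v^-$, respectively, are selected.

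No edge of $H$ has both ends selected. Indeed, if the end for which it is bad is selected, then this happened in step~2, which unselected the other end. Applied to the links, this shows that $X$ and $Y$ are disjoint. Step~3 takes care of the edges at pendant terminals. So $(A,X,Y,B)$ is a separation.

Give each node $w$ a \emph{weight} $\omega_w$, equal to $1$ if $w$ is ordinary and to $\frac12$ if $w$ is a terminal or an anchor. The \emph{gain} $g_w$ is $\omega_w$ if $w$ is selected in step~1, $\frac12$ if it is selected in step~2, and $0$ otherwise. Let $p_w$ be the probability that a given edge at $w$ is not bad for $w$. This probability has one value $p$ for all left nodes and the value $1-p$ for all right nodes. The \emph{loss} of $w$ is
\[
L_w=\omega_wp_w-\E g_w .
\]

\begin{lemma}\label{lem:total}
There is a threshold $t$ for which $\sum_wL_w\ge N/2-O(\sqrt N)$, where the implied constant depends only on $R$.
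\end{lemma}

\begin{proof}
Let $P$ be the number of pendant terminals, and put
\[
W=|X|+|Y|+\tfrac12(|A|+|B|).
\]
A node selected in step~2 adds one to $W$ and removes at most one terminal. A selected anchor adds one to $W$ and excludes its pendant terminal. Therefore $W\ge P/2+\sum_wg_w$. The weights on each side of $H$ add up to $n+(N-P)/2$, so $\sum_w\omega_wp_w=n+(N-P)/2$. It follows that, for every $t$,
\begin{equation}\label{eq:lower}
\E W\ge n+\frac N2-\sum_wL_w .
\end{equation}

The difference $D=|A|-|B|$ has an expectation that is continuous in $t$. Suppose that all labels exceed $t$. Then no right node is selected, because each has at least two bad edges. So $A$ contains all inputs except the heavy ones, and $B$ contains only pendant outputs with heavy anchors. There are fewer than $N$ heavy nodes, so $D>0$. Symmetrically, $D<0$ if no label exceeds $t$. We may therefore choose $t$ with $\E D=0$.

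Whether a terminal is selected depends only on the labels at the terminal itself (if it is light) and at its light neighbors, or on the labels at its anchor (if that is light). These are boundedly many labels, and each label matters to boundedly many terminals. By \autoref{lem:labels}, the event that a given terminal is selected is independent of all but boundedly many of the other such events. Hence $D$ has variance $O(N)$, and $\E|D|=O(\sqrt N)$.

By \autoref{obs:sep} we always have $W\le n+|D|/2$. Comparing with \eqref{eq:lower} proves the lemma.
\end{proof}

We next bound the loss of a single node, uniformly in $t$. Let $\mu_d$ be the expected maximum of $d$ independent standard normal variables. For $d\ge2$ put
\[
s_d=\sqrt{\frac d{d-1}}\cdot\frac{\sqrt{d-1}-1}{\sqrt{d-1}+1},\qquad
\ell_d=\frac{s_d\,\mu_d}{\sqrt{2\pi}},\qquad
\delta_d=\frac{s_d\,(\mu_d-\mu_{d-1})}{2\sqrt{2\pi}} .
\]

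\begin{lemma}\label{lem:node}
For every $\eta>0$ there is an $R$ such that the following bounds hold for every $t$ and every light node $w$ of degree $d$.
\begin{enumerate}
\item If $w$ is ordinary and $a$ of its edges lead to terminals, then $L_w\le\ell_d-a\delta_d+\eta$.
\item If $w$ is a terminal or an anchor, then $L_w\le\ell_d/2+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Negating the labels and the threshold exchanges the two sides, so we may assume that $w$ is a right node. Let $Z_1,\dots,Z_d$ be the labels at $w$.

Suppose first that $w$ is ordinary, and let $Z_1$ be the label of its link. Call an edge at $w$ a \emph{terminal edge} if it leads to a terminal. The gain is zero if some non-terminal edge is bad. Otherwise it is $\max(0,1-j/2)$, where $j$ is the number of bad terminal edges.

This is a supermodular function of the indicators $\mathbf 1[Z_i>t]$. For two terminal edges, the mixed difference is non-negative because $\max(0,1-j/2)$ is convex in $j$. For a pair that includes a non-terminal edge, it is non-negative because the gain vanishes when that edge is bad and is nonincreasing in the other indicator. By Lemmas~\ref{lem:compare} and~\ref{lem:labels}, it therefore suffices to bound the loss when all correlations between distinct labels at $w$ equal $\rho=(1-1/R)\rho_d$. In that case we can write
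\[
Z_i=\sigma T+\sqrt{1-\rho}\,(\zeta_i-\bar\zeta),\qquad \sigma^2=\rho+\frac{1-\rho}d ,
\]
where $T,\zeta_1,\dots,\zeta_d$ are independent standard normal variables and $\bar\zeta$ is the mean of the $\zeta_i$.

Let $M$ be the largest label. Let $M'$ be the second largest label if the largest is on a terminal edge, and let $M'=M$ otherwise. Then $M\ge M'\ge Z_1$, and
\[
g_w=\tfrac12\bigl(\mathbf 1[M\le t]+\mathbf 1[M'\le t]\bigr).
\]
Since $p_w=\Pr[Z_1\le t]$, we get
\[
L_w=\tfrac12\bigl(\Pr[Z_1\le t<M]+\Pr[Z_1\le t<M']\bigr).
\]
Given the $\zeta_i$, these two events confine $\sigma T$ to intervals of lengths $M-Z_1$ and $M'-Z_1$. The density of $\sigma T$ is at most $1/(\sigma\sqrt{2\pi})$, so
\[
L_w\le\frac{\E(M-Z_1)-\frac12\E(M-M')}{\sigma\sqrt{2\pi}} .
\]
Here $\E(M-Z_1)=\sqrt{1-\rho}\,\mu_d$. Also, $M-M'$ is the sum of $M-\max_{j\ne i}Z_j$ over the terminal edges $i$, so $\E(M-M')=a\sqrt{1-\rho}\,(\mu_d-\mu_{d-1})$. Thus
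\[
L_w\le\frac{\sqrt{1-\rho}}{\sigma\sqrt{2\pi}}\Bigl(\mu_d-\frac a2(\mu_d-\mu_{d-1})\Bigr).
\]
At $\rho=\rho_d$ we have
\[
1-\rho=\frac{(\sqrt{d-1}-1)^2}{2(d-1)},\qquad \sigma^2=\frac{(\sqrt{d-1}+1)^2}{2d},
\]
so $\sqrt{1-\rho}/\sigma\to s_d$ as $R\to\infty$. There are only finitely many pairs $(d,a)$, and the first bound follows.

If $w$ is a terminal or an anchor, its gain is $\frac12\mathbf 1[M\le t]$ and its weight is $\frac12$. Its loss is half of the loss just estimated with $a=0$, where now $Z_1$ is any label at $w$.
\end{proof}

\section{No very sparse superconcentrators}

In this section we prove \autoref{thm:main} by showing that $8N$ edges cannot pay for the total loss that \autoref{lem:total} requires. We use the two rates
\[
\alpha=0.04325,\qquad\beta=0.0337 .
\]

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$ & $\mu_d$ & $s_d$ & $\ell_d/(d-1)$ & $\ell_d/(d-1)-\delta_d$\\\hline\hline
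2 & 0.56419 & 0 & 0 & 0\\
3 & 0.84628 & 0.21013 & 0.03548 & 0.02365\\
4 & 1.02938 & 0.30940 & 0.04236 & 0.03106\\
5 & 1.16296 & 0.37268 & \textbf{0.04323} & 0.03330\\
6 & 1.26721 & 0.41842 & 0.04231 & \textbf{0.03361}\\
7 & 1.35218 & 0.45387 & 0.04081 & 0.03312\\
8 & 1.42360 & 0.48258 & 0.03916 & 0.03228\\
9 & 1.48501 & 0.50656 & 0.03752 & 0.03131\\
10 & 1.53875 & 0.52705 & 0.03595 & 0.03030\\
11 & 1.58644 & 0.54485 & 0.03449 & 0.02931\\\hline
12 & 1.62923 & 0.56054 & 0.03313 & \\
13--14 & 1.70338 & 0.58710 & 0.03325 & \\
15--17 & 1.79394 & 0.61847 & 0.03162 & \\
18--30 & 2.04276 & 0.69851 & 0.03349 & \\\hline
\end{tabular}
\caption{Loss per edge. The values $\mu_d=\int x\,d\,\Phi(x)^{d-1}\varphi(x)\,dx$ are tabulated in~\cite{Har61}. The last two columns are upper bounds. For a range of degrees, $\mu_d$ and $s_d$ are taken at the upper end and the denominator $d-1$ at the lower end.}
\label{tbl:loss}
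\end{table}

\begin{lemma}\label{lem:rates}
For $2\le d\le30$ and $0\le a\le d-1$ we have
\[
\ell_d-a\delta_d\le\alpha(d-1-a)+\beta a .
\]
\end{lemma}

\begin{proof}
Both sides are linear in $a$, so it is enough to check $a=0$ and $a=d-1$. That is, we need $\ell_d/(d-1)\le\alpha$ and $\ell_d/(d-1)-\delta_d\le\beta$. \autoref{tbl:loss} verifies both. For $d\ge12$ it shows the stronger inequality $\ell_d/(d-1)\le\beta$. The rows for ranges of degrees use the fact that $\mu_d$ and $s_d$ increase with $d$. For $s_d$ this holds because, with $r=\sqrt{d-1}>1$, the derivative of $\log s_d$ with respect to $r$ is $\frac2{r^2-1}-\frac1{r(r^2+1)}>0$.
\end{proof}

A heavy node $w$ of degree $d$ has loss at most $\omega_w$, and $\beta(d-1)\ge30\beta>1$. Together with Lemmas~\ref{lem:node} and~\ref{lem:rates}, this gives the following bounds for all nodes, light or heavy:
\begin{align}
L_w&\le\alpha(d-1-a)+\beta a+\eta&&\text{if $w$ is ordinary, with $a$ terminal edges,}\label{eq:ord}\\
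L_w&\le\tfrac\alpha2(d-1)+\eta&&\text{if $w$ is a terminal or an anchor.}\label{eq:half}
\end{align}
Moreover, a terminal of degree two has loss at most $\eta$, because $\ell_2=0$.

\paragraph{Proof of \autoref{thm:main}.}
Each edge of $G$ has a budget of $2\alpha$, which it distributes as follows.
\begin{itemize}
\item An edge between two internal vertices pays $\alpha$ to each of its ends in $H$. So does an edge from an input to an output.
\item An edge between an internal vertex and a non-pendant terminal pays $\beta$ to the copy that it meets in $H$, and $2\alpha-\beta$ to the terminal.
\item An edge at a pendant terminal pays $2\alpha$ to that terminal.
\end{itemize}
We show that, apart from the error terms $\eta$, these payments cover every loss and leave a surplus of at least $3\alpha-\beta$ at each of the $2N$ terminals.

\case{Ordinary node} With $d$ and $a$ as above, the node receives $\alpha(d-1-a)+\beta a$. This covers its loss, by~\eqref{eq:ord}.

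\case{Pendant terminal and its anchor} If the anchor has degree $d\ge2$, it receives at least $\beta(d-1)$. By~\eqref{eq:half} it has at least $\beta-\alpha/2$ left, which it passes to the pendant terminal. The terminal then holds at least $\frac32\alpha+\beta$. This is at least $3\alpha-\beta$, because $4\beta\ge3\alpha$.

\case{Non-pendant terminal with an internal neighbor} If the terminal has degree $d$, it receives at least $\alpha(d-1)+2\alpha-\beta$. Its loss is at most $\alpha(d-2)$: for $d=2$ we noted this above, and for $d\ge3$ it follows from~\eqref{eq:half}. The surplus is at least $3\alpha-\beta$.

\case{Terminal with no internal neighbor} Such a terminal must be adjacent to all $N$ terminals of the other kind. It receives $\alpha N$, and by~\eqref{eq:half} it keeps at least $\alpha(N+1)/2\ge3\alpha$.

\medskip
Summing over all cases, and using $m\le8N$ and the bound of $18N$ on the number of nodes, we obtain
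\[
\sum_wL_w\le2\alpha m-2N(3\alpha-\beta)+18\eta N\le(10\alpha+2\beta+18\eta)N=(0.4999+18\eta)N .
\]
This holds for every threshold. Take $\eta=10^{-6}$, and let $R$ be the corresponding constant from \autoref{lem:node}. Then the total loss is at most $0.49992N$, which contradicts \autoref{lem:total} for all sufficiently large $N$. \qed

\end{document}
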